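\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\bf\Large What the recruited sample identifies\\[3pt] in cluster randomized experiments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When participants join a cluster randomized experiment after assignment, the two recruited arms need not be comparable. Papadogeorgou, Liu, Li and Li identified two principal causal effects by weighting under ignorable recruitment, and asked whether the weaker assumption of non-differential recruitment suffices. We show that it does. We then determine the exact joint identified set of these effects for every strength of selection on outcomes and every bound on the share of individuals deterred by treatment. Under monotonicity, bounds that are sharp for independent individuals, including Lee's trimming bounds, are in general not sharp for cluster data. The sharp bounds solve a transport problem between control and treated clusters, and have a closed form for the always-recruited effect when outcomes are binary and covariates are at the cluster level. They can reduce to a point with no ignorability assumption, and they can refute ignorable recruitment. We give confidence sets that are valid in finite samples and shrink to the identified set.
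\end{abstract}

\noindent{\it keywords:} Cluster randomized trial; Optimal transport; Partial identification; Principal stratification; Selection bias; Sensitivity analysis

\section{Introduction}

Randomizing clusters makes the eligible individuals in the two arms comparable. It offers no such protection for the individuals who enroll, if they or their recruiters already know the assignment. In the ARTEMIS trial \citep{wang2019}, for instance, patients at intervention hospitals were offered medication vouchers, which gave them a reason to enroll that control patients lacked. Usually nothing is recorded about those who do not enroll.

\citet{li2022} described the resulting bias through principal stratification \citep{frangakis2002}, and \citet{schochet2024} proposed weighting estimators for it. The work closest to ours is \citet{papadogeorgou2023}, abbreviated PLLL. Their main theorem assumes ignorable recruitment and identifies the average effect among individuals who would enroll under control, and among those who would enroll under treatment. With monotonicity this gives the effects among the always-recruited and the incentivized-recruited. PLLL leave open whether non-differential recruitment can replace ignorability. They also propose a sensitivity analysis, indexed by a parameter $\Gamma$, whose bounds they describe as conservative for the incentivized-recruited.

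For independent individuals, sharp bounds are well developed. Under monotonicity alone they are the trimming bounds of \citet{zhang2003} and \citet{lee2009}, refined with covariates by \citet{long2013} and \citet{semenova2020}. \citet{dorn2023} obtained sharp bounds in the sensitivity model of \citet{tan2006}. Recently, \citet{chen2026} and \citet{park2026} derived sharp bounds on principal effects under limited violations of principal ignorability. All of these are functions of the distribution of one individual's data. It is natural to expect that in a cluster trial they remain sharp and only the standard errors change.

This expectation is false. Under monotonicity, the individuals whom a cluster would recruit under control are a subset of those whom \emph{the same cluster} would recruit under treatment. If every control cluster recruits one person and every treated cluster recruits two, then exactly one member of each treated pair is always-recruited. Trimming ignores this and may discard both members of one pair while keeping both members of another. To our knowledge, this restriction has not been used to bound principal effects.

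In this article, we first answer the question of PLLL (Theorem~\ref{thm:point}). Our main result, Theorem~\ref{thm:main}, then gives the exact identified set over the whole range of $\Gamma$, with or without monotonicity, for arbitrary covariates and arbitrary dependence within clusters. It also gives all testable implications of each model. We construct confidence sets (Theorem~\ref{thm:conf}), compute the gap between Lee's bound and the sharp bound (Proposition~\ref{prop:lee}), and solve the binary case in closed form (Theorem~\ref{thm:binary}). The duality argument is in the tradition of Kantorovich and \citet{strassen1965}. The use of dual functions for valid inference on bounds follows \citet{ji2023}. All proofs are in the Supplement.

\section{Notation and Causal Estimands}

Cluster $j=1,\dots,J$ has covariates $V^c_j$, assignment $Z_j$, and an unobserved number $N_j$ of eligible members. Membership does not depend on assignment. Member $i$ has covariates $X_{ij}=(V_{ij},V_j^c)$, potential recruitment indicators $R_{ij}(z)$ and potential outcomes $Y_{ij}(z)$, for $z=0,1$. We write $R_{ij}=R_{ij}(Z_j)$ and $Y_{ij}=Y_{ij}(Z_j)$. Clusters are independent draws from a common law, which we call a \emph{population}, with $\E N_j<\infty$. Probabilities concerning an individual weight all individuals equally: the probability of an event is the expected number of members of a cluster for whom it occurs, divided by $\E N_j$.

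The stratum $S=(R(0),R(1))$ is called always-recruited ($a$), incentivized ($c$), disincentivized ($d$) or never-recruited when it equals $(1,1)$, $(0,1)$, $(1,0)$ or $(0,0)$. The estimands of PLLL's main theorem are
\[
\tau_{a,d}=\E\{Y(1)-Y(0)\mid R(0)=1\},\qquad \tau_{a,c}=\E\{Y(1)-Y(0)\mid R(1)=1\}.
\]
We write $\tau_a$ and $\tau_c$ for the average effects in single strata, and $\tau_z^R$ for the average effect given $Z=z$ and $R=1$.

The \emph{record} $O_j(z)$ consists of $V_j^c$ and the unordered, possibly empty, list of pairs $(X_{ij},Y_{ij}(z))$ with $R_{ij}(z)=1$. We observe $Z_j$ and $O_j=O_j(Z_j)$, which has $n_j$ entries. Let $P_z$ be the law of $O_j(z)$ and $\E_z$ the expectation under it. Define measures $m_z$ on triples $(x,y_0,y_1)$ by
\[
m_z(B)=\E\sum_{i=1}^{N_j}R_{ij}(z)\,1\{(X_{ij},Y_{ij}(0),Y_{ij}(1))\in B\}.
\]
The $(x,y_z)$-margin of $m_z$ is determined by $P_z$. So are its $x$-margin $F_z$, its total mass $\kappa_z$, which we assume positive, and the mean recruited outcome $\bar y_z=\kappa_z^{-1}\int y_z\dd m_z$.

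\section{Nonparametric Identification of Causal Estimands}

\subsection{Identification Assumptions}

\begin{assumption}[Cluster randomization]\label{a:rand}
Fixed numbers $J_0,J_1\ge1$ of clusters are assigned at random to the two arms, independently of all covariates, cluster sizes, potential recruitment indicators and potential outcomes.
\end{assumption}

Thus $P_0$ and $P_1$ are identified, and $V^c$ has the same law under both. The next two assumptions are indexed by $\Gamma\in[1,\infty]$ and $\eta\in[0,1]$. Whenever $\Gamma<\infty$ we suppose that $F_0\ll F_1$, which is automatic under monotonicity, and fix a finite version of
\[
s(x)=\frac{\mathrm dF_0}{\mathrm dF_1}(x)=\frac{\Pr\{R(0)=1\mid X=x\}}{\Pr\{R(1)=1\mid X=x\}}.
\]

\begin{assumption}[$\Gamma$-differential recruitment]\label{a:gamma}
If $\Gamma<\infty$, then $\Gamma^{-1}s(x)\,m_1\le m_0\le\Gamma s(x)\,m_1$ as measures. If $\Gamma=\infty$, no restriction is made.
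\end{assumption}

In words, conditioning on both potential outcomes changes the ratio of recruitment probabilities by at most a factor $\Gamma$. This is the sensitivity model of PLLL, who state it with an unmeasured covariate that makes recruitment ignorable. Their version implies ours by averaging over that covariate, and ours implies theirs by taking it to be $(Y(0),Y(1))$. The case $\Gamma=1$ is their \emph{non-differential recruitment}, which they show to be equivalent to the subset ignorability of \citet{gaebler2022}. It is strictly weaker than \emph{ignorable recruitment}, under which each $R(z)$ is independent of the potential outcomes given $X$.

\begin{assumption}[$\eta$-monotonicity]\label{a:eta}
$\Pr\{R(1)=0\mid R(0)=1\}\le\eta$.
\end{assumption}

Monotonicity is the case $\eta=0$, while $\eta=1$ imposes nothing. Under monotonicity and $\kappa_1>\kappa_0$,
\begin{equation}\label{eq:strata}
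\tau_a=\tau_{a,d},\qquad \tau_c=\frac{\kappa_1\tau_{a,c}-\kappa_0\tau_{a,d}}{\kappa_1-\kappa_0},
\end{equation}
so every statement about $(\tau_{a,d},\tau_{a,c})$ translates into one about $(\tau_a,\tau_c)$.

\subsection{Identification by Weighting}

Let $e(x)=\Pr(Z=1\mid X=x,R=1)$ be the working propensity score and $p=\Pr(Z=1\mid R=1)$. \emph{Overlap} means that $0<e(X)<1$ almost surely among the recruited, or equivalently that $F_0$ and $F_1$ have the same null sets. Under overlap, put
\begin{align*}
\psi_0&=\frac1{1-p}\,\E\Big[\frac{1-e(X)}{e(X)}ZY-(1-Z)Y\Bigm|R=1\Big],\\
\psi_1&=\frac1{p}\,\E\Big[ZY-\frac{e(X)}{1-e(X)}(1-Z)Y\Bigm|R=1\Big].
\end{align*}
These are the limits of PLLL's H\'ajek estimators. (Their displayed identification formulas omit the two leading factors, which does not affect the estimators.) Let
\[
b_z(x)=\E\{Y(z)\mid X=x,R(1)=1\}-\E\{Y(z)\mid X=x,R(0)=1\}.
\]

\begin{theorem}\label{thm:point}
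Suppose that Assumption~\ref{a:rand} holds and the potential outcomes are integrable.
\begin{enumerate}
\item[(a)] $\tau_{a,d}=\tau_0^R$ and $\tau_{a,c}=\tau_1^R$, whatever the recruitment mechanism.
\item[(b)] Under overlap, and whenever the weighted outcomes are integrable,
\[
\psi_0-\tau_{a,d}=\E\{b_1(X)\mid R(0)=1\},\qquad \psi_1-\tau_{a,c}=\E\{b_0(X)\mid R(1)=1\}.
\]
\item[(c)] Under overlap and non-differential recruitment, $(\tau_{a,d},\tau_{a,c})=(\psi_0,\psi_1)$. If monotonicity also holds and $\kappa_1>\kappa_0$, then \eqref{eq:strata} identifies $\tau_a$ and $\tau_c$.
\end{enumerate}
\end{theorem}

Part (c) removes ignorability from Theorems 1 and 2 of PLLL, as their simulations suggested might be possible. The argument is short: they had already identified $\tau_z^R$ under non-differential recruitment, and part (a) needs only randomization. Part (b) gives a necessary and sufficient condition for each weighting formula to be correct.

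\subsection{The Identified Set under Differential Recruitment}

From now on we use boundedness conditions like those in the asymptotic theory of PLLL.

\begin{assumption}[Boundedness]\label{a:bdd}
Each cluster recruits at most $M$ individuals under either assignment, potential outcomes lie in a known compact set $\mathcal Y\subseteq[0,1]$, and covariates lie in compact metric spaces.
\end{assumption}

The condition on covariates is harmless, since Euclidean covariates can be mapped one-to-one into a cube. Call a population \emph{compatible} if its records have laws $P_0$ and $P_1$ and it satisfies Assumptions~\ref{a:gamma}--\ref{a:bdd}. The identified set $\Theta(\Gamma,\eta)$ consists of the values of $(\tau_{a,d},\tau_{a,c})$ in compatible populations. The \emph{individual-level} bounds are those obtained by requiring a population to reproduce only the $(x,y_z)$-margin of each $m_z$. They always contain $\Theta(\Gamma,\eta)$.

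A \emph{full record} $\omega$ consists of a cluster covariate and an unordered list of entries
\[
(x_i,\,r_i(0),\,r_i(1),\,y_i(0),\,y_i(1))
\]
for the individuals recruited under at least one assignment, with at most $M$ recruited under each. It determines the two records $o_0(\omega)$ and $o_1(\omega)$. Let $\Omega$ be the space of full records.

Take a continuous function $f$ on $\Omega$, a continuous function $\varphi$ of a record, a continuous function $u(x,y_0,y_1)$, and a number $\lambda\ge0$. With $u_i=u(x_i,y_i(0),y_i(1))$, define
\begin{align}
h(\omega)={}&f(\omega)-\varphi(o_0(\omega))+\sum_i\big\{r_i(1)s(x_i)\max(\Gamma u_i,u_i/\Gamma)-r_i(0)u_i\big\}\notag\\
&+\lambda\sum_i r_i(0)\{\eta-1+r_i(1)\},\label{eq:h}\\
H(o)={}&\max\{h(\omega):o_1(\omega)=o\},\qquad D(f,\varphi,u,\lambda)=\E_0\varphi(O)+\E_1H(O).\label{eq:D}
\end{align}
If $\Gamma=\infty$, we set $u=0$ and omit all terms involving $u$ or $s$. The quantity $D$ is identified, being the sum of a mean over control clusters and a mean over treated clusters. For $t=(t_0,t_1)\in\mathbb R^2$, let
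\[
f_t(\omega)=\sum_i\{t_0r_i(0)+t_1r_i(1)\}\{y_i(1)-y_i(0)\}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:rand} and~\ref{a:bdd} hold, and let $\Gamma\in[1,\infty]$ and $\eta\in[0,1]$.
\begin{enumerate}
\item[(a)] For every continuous $f$, the maximum of $\E f(\omega)$ over compatible populations equals $\inf_{\varphi,u,\lambda}D(f,\varphi,u,\lambda)$. It is attained if a compatible population exists, and both sides are $-\infty$ otherwise.
\item[(b)] The identified set is the compact convex set
\[
\Theta(\Gamma,\eta)=\big\{\theta\in\mathbb R^2:\ t_0\kappa_0\theta_0+t_1\kappa_1\theta_1\le D(f_t,\varphi,u,\lambda)\ \text{for all }t,\varphi,u,\lambda\big\}.
\]
\item[(c)] It is empty if and only if $D(0,\varphi,u,\lambda)<0$ for some $\varphi,u,\lambda$.
\end{enumerate}
When $\eta=0$, the same holds with $\lambda=0$ and with the maximum in \eqref{eq:D} restricted to full records having no disincentivized individual.
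\end{theorem}

The score $H$ completes a treated cluster in the most favorable way. The function $\varphi$ charges a price for the control record that the completion implies, and so forces these records to have law $P_0$. The multipliers $u$ and $\lambda$ enforce Assumptions~\ref{a:gamma} and~\ref{a:eta}.

Under overlap, Theorem~\ref{thm:point} shows that $\Theta(1,\eta)$ is either $\{(\psi_0,\psi_1)\}$ or empty, so point identification is one edge of Theorem~\ref{thm:main}. Under monotonicity, \eqref{eq:strata} gives the sharp joint region for $(\tau_a,\tau_c)$ at every $\Gamma$. Joint treatment matters because separately sharp bounds need not be attainable together; see \citet{qi2026} for this phenomenon in another sensitivity model. The proof is unchanged if $s/\Gamma$ and $\Gamma s$ are replaced by any ordered pair of nonnegative $F_1$-integrable functions, which covers limits on the odds scale used by \citet{park2026}.

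\section{Estimation via Cluster-Level Scores}

Every choice $\xi=(t,\varphi,u,\lambda)$ gives a valid inequality, which can be checked by a two-sample comparison of cluster-level scores. Fix a sequence $\xi_k=(t_k,\varphi_k,u_k,\lambda_k)$, $k\ge1$, that is dense among all such choices, with the supremum norm $\|\cdot\|$ on functions. One exists because the domains are compact metric spaces.

If $\Gamma<\infty$, suppose that $s\le\bar s$ for a known constant, which can be taken to be $1$ under monotonicity. Let $\hat s$ be any estimator of $s$, possibly fitted to the same data, and let $\hat\epsilon$ be a statistic such that
\begin{equation}\label{eq:eps}
\Pr(d_J\le\hat\epsilon)\ge1-\beta,\qquad d_J=J_1^{-1}\sum_{j:Z_j=1}\sum_{i=1}^{n_j}|\hat s(X_{ij})-s(X_{ij})|.
\end{equation}
If $\Gamma=\infty$, nothing has to be estimated and we set $d_J=\hat\epsilon=\beta=0$. Let $\hat H_k$ be the score \eqref{eq:D} for $\xi_k$, with $f=f_{t_k}$ and with $\hat s$ in place of $s$. For $\alpha\in(0,1)$, define
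\begin{align*}
\hat G_k(\theta)&=\frac1{J_0}\sum_{j:Z_j=0}\{\varphi_k(O_j)-t_{k0}\theta_0n_j\}+\frac1{J_1}\sum_{j:Z_j=1}\{\hat H_k(O_j)-t_{k1}\theta_1n_j\},\\
C_k&=\|\varphi_k\|+M\{2|t_{k0}|+2|t_{k1}|+\lambda_k+(1+\Gamma\bar s)\|u_k\|\},\\
c_k&=C_k\big[2(J_0^{-1}+J_1^{-1})\log\{4k(k+1)/\alpha\}\big]^{1/2},\\
\widehat\Theta&=\{\theta\in[-1,1]^2:\ \hat G_k(\theta)+c_k+\Gamma\|u_k\|\hat\epsilon\ge0\text{ for all }k\}.
\end{align*}

\begin{theorem}\label{thm:conf}
Under Assumptions~\ref{a:rand} and~\ref{a:bdd} and condition \eqref{eq:eps}, for all $J_0,J_1$,
\[
\Pr\{\Theta(\Gamma,\eta)\subseteq\widehat\Theta\}\ge1-\alpha-\beta.
\]
If $J_0,J_1\to\infty$ and $d_J,\hat\epsilon\to0$ in probability, then $\Pr(\widehat\Theta\subseteq\mathcal N)\to1$ for every open set $\mathcal N\supseteq\Theta(\Gamma,\eta)$.
\end{theorem}

In particular, rejecting the model when $\widehat\Theta$ is empty gives a test of level $\alpha+\beta$ that is consistent against all incompatible laws for which $d_J,\hat\epsilon\to0$. Using only finitely many $\xi_k$ preserves coverage. For $\Gamma=\infty$ the theorem needs no smoothness or model, even with continuous covariates.

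For $\Gamma<\infty$ and finitely many covariate values, take $\hat s=\min(\bar s,\hat F_0/\hat F_1)$, where $\hat F_z(x)$ is the average number of recruits with covariate $x$ per cluster in arm $z$, and $\hat s=0$ where $\hat F_1=0$. Then $d_J\le\sum_x\{|\hat F_0(x)-F_0(x)|+\bar s|\hat F_1(x)-F_1(x)|\}$, and Hoeffding's inequality supplies an $\hat\epsilon$ of order $\min(J_0,J_1)^{-1/2}$.

\section{Sensitivity Analysis with and without Monotonicity}

We now compare Theorem~\ref{thm:main} with the individual-level bounds. The first result shows that the information in the cluster structure comes from Assumption~\ref{a:eta}. Let $\mu_z(x)$ be the mean outcome among recruits in arm $z$ with covariate $x$. Let $T_z^+(x)$ and $T_z^-(x)$ be the means of the upper and lower fraction $1/(1+\Gamma)$ of their outcome distribution, and put $\mu_z^\pm=\Gamma^{-1}\mu_z+(1-\Gamma^{-1})T_z^\pm$.

\begin{proposition}\label{prop:free}
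Under Assumptions~\ref{a:rand} and~\ref{a:bdd}, overlap and $\Gamma<\infty$,
\[
\Theta(\Gamma,1)=\Big[\frac{\int\mu_1^-\dd F_0}{\kappa_0}-\bar y_0,\ \frac{\int\mu_1^+\dd F_0}{\kappa_0}-\bar y_0\Big]\times\Big[\bar y_1-\frac{\int\mu_0^+\dd F_1}{\kappa_1},\ \bar y_1-\frac{\int\mu_0^-\dd F_1}{\kappa_1}\Big].
\]
\end{proposition}

These endpoints are those of \citet{dorn2023}, so without monotonicity the individual-level bounds remain sharp.

With monotonicity the situation changes. Call the record with its outcomes deleted the \emph{covariate record}, written $\mathbf X$. For a subset $A$ of the entries of a treated record, let $\mathbf X_A$ consist of $V^c$ and the covariates of the members of $A$. A possibly randomized rule for choosing $A$ is \emph{admissible} if $\mathbf X_A$ has the law of a control covariate record. Let $q(x)\in[0,1]$ be a $\{1-s(x)\}$-quantile of the outcome among treated recruits with covariate $x$. The covariate-adjusted Lee upper bound for $\tau_a$ can be written
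\[
\tau_a^{\rm Lee}=\kappa_0^{-1}\Big[\int q\dd F_0+\E_1\sum_i\{Y_i-q(X_i)\}_+\Big]-\bar y_0.
\]

\begin{proposition}\label{prop:lee}
Let Assumptions~\ref{a:rand} and~\ref{a:bdd} hold, let $\Gamma=\infty$ and $\eta=0$, and suppose that a compatible population exists. The sharp upper bound for $\tau_a$ is
\begin{equation}\label{eq:ot}
\tau_a^+=\kappa_0^{-1}\inf_\varphi\Big[\E_0\varphi(\mathbf X)+\E_1\max_A\Big\{\sum_{i\in A}Y_i-\varphi(\mathbf X_A)\Big\}\Big]-\bar y_0,
\end{equation}
where $\varphi$ ranges over continuous functions of a covariate record. Moreover,
\begin{equation}\label{eq:gap}
\kappa_0(\tau_a^{\rm Lee}-\tau_a^+)=\min_{A\ {\rm admissible}}\E_1\Big[\sum_{i\notin A}\{Y_i-q(X_i)\}_++\sum_{i\in A}\{q(X_i)-Y_i\}_+\Big].
\end{equation}
If the conditional outcome distributions of treated recruits have no atoms, Lee's upper bound is sharp if and only if $A^*=\{i:Y_i>q(X_i)\}$ is admissible.
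\end{proposition}

Lower bounds follow on replacing $Y$ by $1-Y$. Lee's bound is the expression in \eqref{eq:ot} evaluated at the additive function $\varphi=\sum_iq(x_i)$. Trimming makes the \emph{mean} of $|A^*|$ equal to the mean control cluster size, whereas sharpness requires, among other things, that their \emph{distributions} agree. Agreement holds when a cluster consists of a fixed number of independent and identically distributed individuals. There is no reason for it to hold when outcomes or recruitment are correlated within clusters.

For binary outcomes the transport problem can be solved. Suppose that $X=V^c$. Let $K$ be the number recruited by a control cluster, and let $L$ and $T$ be the numbers of recruits and of successes in a treated cluster. Then $s(v)=\E_0(K\mid v)/\E_1(L\mid v)$, with $0/0=0$. For $B=T$ and $B=L-T$, define
\begin{align}
\Lambda_B(v)&=\sum_{k=1}^M\ \min_{k\le l\le M+1}\big\{P_0(k\le K<l\mid v)+P_1(B\ge k,\,L\ge l\mid v)\big\},\label{eq:Lambda}\\
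\Lambda_B^\Gamma(v)&=\min\big\{\Lambda_B(v),\ \Gamma s(v)\E_1(B\mid v),\ \E_0(K\mid v)-\Gamma^{-1}s(v)\E_1(L-B\mid v)\big\},\notag
\end{align}
with $\Lambda_B^\infty=\Lambda_B$.

\begin{theorem}\label{thm:binary}
Let Assumptions~\ref{a:rand} and~\ref{a:bdd} hold with $\mathcal Y=\{0,1\}$ and $X=V^c$, and let $\eta=0$ and $\Gamma\in[1,\infty]$. A compatible population exists if and only if, for almost every $v$, $K$ is stochastically no larger than $L$ given $V^c=v$ and
\[
\Lambda_T^\Gamma(v)+\Lambda_{L-T}^\Gamma(v)\ge\E_0(K\mid v).
\]
In that case the identified set of $\tau_a$ is
\[
\Big[\,1-\frac{\E\Lambda_{L-T}^\Gamma(V^c)}{\kappa_0}-\bar y_0,\ \ \frac{\E\Lambda_T^\Gamma(V^c)}{\kappa_0}-\bar y_0\Big].
\]
\end{theorem}

Keeping only $l=k$ in every term of \eqref{eq:Lambda} gives $\E_1(B\mid v)$, and keeping only $l=M+1$ gives $\E_0(K\mid v)$. Lee's bound uses the smaller of these two sums. At $\Gamma=1$ the theorem shows that ignorable recruitment and monotonicity together imply the testable inequalities $s(v)\E_1(B\mid v)\le\Lambda_B(v)$.

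For general outcomes, \eqref{eq:ot} contains every finite transportation problem, even without covariates. Given marginal laws and payoffs $g_{kl}$ with $1\le k\le M$, let $K$ have the first marginal law. Let a treated cluster of type $l$, drawn from the second, have the $M$ outcomes $1-k/(M+1)+\varepsilon(g_{kl}-g_{k-1,l})$, where $g_{0l}=0$. For small $\varepsilon>0$ these lie in $[0,1]$ and decrease in $k$. The largest $k$ of them sum to $\varepsilon g_{kl}$ plus a function of $k$ alone, so $\tau_a^+$ is an increasing affine function of the optimal transport value.

\section{Illustrations}

The following are exact population calculations, with binary outcomes, no covariates and $\eta=0$.

\paragraph{Correlated outcomes.} If every treated cluster recruits $M$ individuals, \eqref{eq:Lambda} becomes
\[
\Lambda_T=\sum_{k=1}^M\min\{P_0(K\ge k),P_1(T\ge k)\}.
\]
Lee's upper bound is then sharp exactly when $K$ and $T$ are stochastically ordered. Take $K=1$ and $M=2$, and let the treated outcomes have mean $1/2$ and correlation $\rho$. The identified interval for $\E\{Y(1)\mid S=a\}$ is
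\[
\frac12\pm\min\Big\{\frac{1-\rho}4,\ \frac{1-\Gamma^{-1}}2\Big\},
\]
whereas the individual-level half-width is $(1-\Gamma^{-1})/2$. So for every $\Gamma>1$ the improvement is strict once $\rho$ is large enough.

The gain persists in large clusters. Let $K$ be binomial$(M,s)$, and let $T$ be binomial$(M,\zeta)$ given a cluster-specific probability $\zeta$. For $\Gamma=\infty$, the sharp upper bound is
\[
\frac1s\int_0^1\min\{P_0(K/M>w),P_1(T/M>w)\}\dd w\ \longrightarrow\ \frac{\E\min(s,\zeta)}{s}\qquad(M\to\infty).
\]
Lee's bound is $\min(s,\E\zeta)/s$, which is strictly larger whenever $\zeta$ falls on each side of $s$ with positive probability.

\paragraph{Point identification without ignorability.} Suppose that half of the control clusters recruit one person with outcome $0$, and half recruit three people with outcome $1$. Half of the treated clusters recruit two people with outcome $0$, and half recruit four with outcome $1$. Then $s=2/3$, $\bar y_0=3/4$ and $\bar y_1=2/3$.

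Monotonicity forces size three to pair with size four, and hence size one with size two. Every always-recruited individual therefore has $Y(0)=Y(1)$, and $\tau_a=0$. If $\Gamma<\infty$, then $m_1\ll m_0$, so the same is true of the incentivized and $\tau_c=0$. The ratio $m_0/m_1$ is then $1/2$ at $(y_0,y_1)=(0,0)$ and $3/4$ at $(1,1)$. Hence $\Theta(\Gamma,0)$ is empty for $\Gamma<4/3$ and equals $\{(0,0)\}$ for $4/3\le\Gamma<\infty$. Table~\ref{tab} compares the methods. Weighting reports a negative effect, under assumptions that the cluster data refute.

\begin{table}[ht]
\centering
\caption{Population bounds for $\tau_a$ in the second illustration, under monotonicity.}\label{tab}
\begin{tabular}{lccc}
\toprule
 & $\Gamma=1$ & $\Gamma=2$ & $\Gamma=\infty$\\
\midrule
Linear program of PLLL & $-1/12$ & $[-5/12,\,5/36]$ & $[-3/4,\,1/4]$\\
Individual-level bounds & $-1/12$ & $[-1/4,\,1/12]$ & $[-1/4,\,1/4]$\\
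Identified set & empty & $\{0\}$ & $\{0\}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

Under monotonicity, clustering affects what can be identified as well as how precisely it can be estimated. The information lies in the joint distribution of the size, composition and outcomes of the recruited clusters. Using it requires that every randomized cluster be retained, including those that recruit few or no participants.

The results do not extend to the average effect in the whole eligible population. Adding never-recruited individuals changes neither the records nor Assumptions~\ref{a:gamma}--\ref{a:bdd}. If $0,1\in\mathcal Y$, that effect can therefore take any value in $(-1,1)$ whenever the model is compatible with the data.

Theorems~\ref{thm:main}--\ref{thm:binary} assume bounded outcomes and bounded recruited cluster sizes. Theorem~\ref{thm:conf} gives no rate of convergence, and its constants are conservative. We have not studied its performance in trials with few clusters, where a small, well-chosen family of scores will be needed.

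\appendix
\renewcommand{\thelemma}{S.\arabic{lemma}}
\begin{center}\large Supplementary materials\end{center}

\section{Proofs}

\subsection{Identification by weighting}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
The events $\{Z=z,R=1\}$ and $\{Z=z,R(z)=1\}$ coincide. By Assumption~\ref{a:rand}, the law of $(X,Y(0),Y(1))$ given this event is $m_z/\kappa_z$, which is also its law given $R(z)=1$. This proves (a).

By Bayes' rule, $e(x)/\{1-e(x)\}=J_1/\{J_0s(x)\}$ and $p/(1-p)=J_1\kappa_1/(J_0\kappa_0)$. Substitution gives
\[
\kappa_0\psi_0=\int s\,y_1\dd m_1-\int y_0\dd m_0,\qquad \kappa_1\psi_1=\int y_1\dd m_1-\int s^{-1}y_0\dd m_0.
\]
Subtract $\kappa_0\tau_{a,d}=\int(y_1-y_0)\dd m_0$ and $\kappa_1\tau_{a,c}=\int(y_1-y_0)\dd m_1$, and use $F_0=sF_1$. The differences are $\int b_1\dd F_0$ and $\int b_0\dd F_1$, which proves (b). If $\Gamma=1$, then $m_0=s\,m_1$. The weighted outcomes are then integrable and $b_0=b_1=0$, which proves (c).
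\end{proof}

\subsection{The identified set}

We use the minimax theorem of \citet{sion1958} in the following form. Let $\mathcal Q$ and $\Xi$ be convex subsets of topological vector spaces, with $\mathcal Q$ compact. If a real function on $\mathcal Q\times\Xi$ is continuous and concave in its first argument and continuous and convex in its second, then $\max_{\mathcal Q}\inf_\Xi=\inf_\Xi\max_{\mathcal Q}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: laws of full records.} The space $\Omega$ is a finite disjoint union of quotients of compact metric spaces by permutation groups. It is thus compact and metrizable, as is the space of records, and $o_0,o_1$ are continuous. A population determines a law $Q$ on $\Omega$ by deletion of its never-recruited members. Conversely, every $Q$ comes from a population: add never-recruited members until $N=2M$ and list all members in random order. The laws of the records, the measures $m_z$, and Assumptions~\ref{a:gamma} and~\ref{a:eta} depend only on $Q$.

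Let $\mathcal Q$ be the set of laws under which $o_1(\omega)\sim P_1$. It is nonempty, convex and weakly compact. Let $\mathcal F\subseteq\mathcal Q$ be the set of compatible laws.

\emph{Step 2: the constraints.} For $Q\in\mathcal Q$, put $\mathcal L(Q;\varphi,u,\lambda)=\E_0\varphi+\int h\dd Q$. Then $\mathcal L=\int f\dd Q+I_1+I_2+I_3$, where
\begin{gather*}
I_1=\E_0\varphi-\int\varphi\circ o_0\dd Q,\qquad I_2=\int s\max(\Gamma u,u/\Gamma)\dd m_1-\int u\dd m_0,\\
I_3=\lambda\int\sum_ir_i(0)\{\eta-1+r_i(1)\}\dd Q.
\end{gather*}
If $Q\in\mathcal F$, then $I_1=0$ and $I_2,I_3\ge0$, with equality at $u=0$ and $\lambda=0$. If $Q\notin\mathcal F$, at least one of the following occurs.
\begin{itemize}
\item The law of $o_0(\omega)$ is not $P_0$. Then $I_1<0$ for some continuous $\varphi$.
\item The inequality $m_0\le\Gamma s\,m_1$ fails. Then $I_2<0$ for some continuous $u\ge0$.
\item The inequality $\Gamma^{-1}s\,m_1\le m_0$ fails. Then $I_2<0$ for some continuous $u\le0$.
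\item Assumption~\ref{a:eta} fails. Then $I_3<0$ at $\lambda=1$.
\end{itemize}
Here we used that a finite signed Borel measure on a compact metric space is nonnegative if its integral against every nonnegative continuous function is nonnegative. Each $I_k$ is positively homogeneous in its multiplier. Hence
\begin{equation}\label{eq:inner}
\inf_{\varphi,u,\lambda}\mathcal L(Q;\varphi,u,\lambda)=\begin{cases}\int f\dd Q,&Q\in\mathcal F,\\-\infty,&Q\notin\mathcal F.\end{cases}
\end{equation}

\emph{Step 3: continuity.} The function $\mathcal L$ is affine in $Q$, and is convex and norm continuous in $(\varphi,u,\lambda)$. It is also weakly continuous on $\mathcal Q$, although $s$ is only measurable. Indeed, $s\in L^1(F_1)$, and the $x$-margin of $m_1$ is $F_1$ for every $Q\in\mathcal Q$. Replacing $s$ by a continuous $s'$ makes $h$ continuous, and changes $\mathcal L$ by at most $\Gamma\|u\|\int|s-s'|\dd F_1$, uniformly on $\mathcal Q$. This can be made arbitrarily small. It follows that $\mathcal F$, the set on which $I_1+I_2+I_3\ge0$ for all multipliers, is compact and convex.

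\emph{Step 4: maximization within a cluster.} Fix a Borel rule for listing the entries of a record $o$. A full record with $o_1(\omega)=o$ is specified by the values $r_i(0)$ and $y_i(0)$ of these entries, together with the individual covariates and outcomes of any disincentivized members. These parameters range over a compact metric space that depends only on the size of $o$. The function $h$ is Borel in $o$ and continuous in the parameters, since $s$ is evaluated only at covariates that occur in $o$.

Therefore the maximum $H(o)$ exists and is a supremum over a countable dense set of parameters, so $H$ is Borel. It is $P_1$-integrable because $\E_1\sum_is(X_i)=\kappa_0$. Choosing the first parameter in the countable set that comes within $\varepsilon$ of $H(o)$ defines a law $Q\in\mathcal Q$ with $\int h\dd Q\ge\E_1H-\varepsilon$. Since $\int h\dd Q\le\E_1H$ for all $Q\in\mathcal Q$,
\begin{equation}\label{eq:outer}
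\max_{Q\in\mathcal Q}\mathcal L(Q;\varphi,u,\lambda)=D(f,\varphi,u,\lambda).
\end{equation}

\emph{Step 5: conclusion.} The minimax theorem, \eqref{eq:inner} and \eqref{eq:outer} give (a). Taking $f=0$ gives (c). On $\mathcal F$ the masses $\kappa_z$ are fixed and $\int f_t\dd Q=t_0\kappa_0\tau_{a,d}+t_1\kappa_1\tau_{a,c}$. Thus $\Theta(\Gamma,\eta)$ is a continuous affine image of $\mathcal F$, and is compact and convex. If nonempty, it is the intersection of its supporting half-planes, which (a) identifies. If it is empty, so is the set described in (b), by (c). This proves (b).

For $\eta=0$, the same argument applies to the closed subset of $\Omega$ with no disincentivized members, on which $I_3$ vanishes.
\end{proof}

\subsection{Confidence sets}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Let $G_k(\theta)=D(f_{t_k},\varphi_k,u_k,\lambda_k)-t_{k0}\kappa_0\theta_0-t_{k1}\kappa_1\theta_1$. Since $D$ is norm continuous in $\xi$, Theorem~\ref{thm:main} gives
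\[
\Theta(\Gamma,\eta)=\{\theta\in[-1,1]^2:G_k(\theta)\ge0\text{ for all }k\}.
\]
Let $\tilde G_k$ be $\hat G_k$ computed with the true $s$. By \eqref{eq:h}, $|\hat G_k-\tilde G_k|\le\Gamma\|u_k\|d_J$.

Given the assignment, $\tilde G_k(\theta)$ has mean $G_k(\theta)$ and is a sum of independent terms, of which $J_z$ lie in $[-C_k/J_z,C_k/J_z]$. The inequality of \citet{hoeffding1963} bounds the probability that such a sum falls more than $c$ below its mean by $\exp[-c^2/\{2C_k^2(J_0^{-1}+J_1^{-1})\}]$. Hence
\[
\Pr\{\tilde G_k(\theta)<G_k(\theta)-c_k\}\le\frac{\alpha}{4k(k+1)}.
\]
Sum over $k$ and over the four corners of $[-1,1]^2$. As $\tilde G_k-G_k$ is affine in $\theta$, with probability at least $1-\alpha$ we have $\tilde G_k+c_k\ge G_k$ on the whole square for every $k$. Together with \eqref{eq:eps}, this proves coverage.

The open sets $\{G_k<0\}$ cover the compact set $[-1,1]^2\setminus\mathcal N$. There are therefore $k_0$ and $\varepsilon>0$ such that $\min_{k\le k_0}G_k\le-\varepsilon$ on that set. For each fixed $k$, the law of large numbers shows that $\hat G_k+c_k+\Gamma\|u_k\|\hat\epsilon\to G_k$ in probability, uniformly on the square. Thus $\widehat\Theta\subseteq\mathcal N$ with probability tending to one.
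\end{proof}

\subsection{Bounds without monotonicity}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Write $m_z=F_z(\mathrm dx)\Pi_z(\mathrm dy_0,\mathrm dy_1\mid x)$, and suppress $x$. Under overlap, Assumption~\ref{a:gamma} says that $\Gamma^{-1}\Pi_1\le\Pi_0\le\Gamma\Pi_1$. Let $A_z$ and $B_z$ be the $y_z$-margins of $\Pi_0$ and $\Pi_1$. The laws $A_0$ and $B_1$ are observed, and necessarily
\begin{equation}\label{eq:margins}
\Gamma^{-1}B_z\le A_z\le\Gamma B_z,\qquad z=0,1.
\end{equation}
Subject to \eqref{eq:margins}, the mean of $A_1$ is largest when its density relative to $B_1$ is $\Gamma$ on the upper fraction $1/(1+\Gamma)$ and $\Gamma^{-1}$ elsewhere, splitting an atom if needed. By symmetry and mixing, this mean ranges over $[\mu_1^-,\mu_1^+]$. Likewise the mean of $B_0$ ranges over $[\mu_0^-,\mu_0^+]$. It remains to realize any margins that satisfy \eqref{eq:margins}.

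If $\Gamma=1$, take $\Pi_0=\Pi_1=A_0\otimes B_1$. Otherwise define the probability laws $W_z=(\Gamma A_z-B_z)/(\Gamma-1)$ and $W_z'=(\Gamma B_z-A_z)/(\Gamma-1)$, and set
\[
\Pi_0=\frac{\Gamma\,W_0\otimes W_1+W_0'\otimes W_1'}{\Gamma+1},\qquad \Pi_1=\frac{W_0\otimes W_1+\Gamma\,W_0'\otimes W_1'}{\Gamma+1}.
\]
These have the required margins and satisfy $\Gamma^{-1}\Pi_1\le\Pi_0\le\Gamma\Pi_1$. Draw $V^c$ and, conditionally independently given it, one record from each $P_z$. Form a cluster from their disjoint union, with the control entries disincentivized and the treated entries incentivized. For each entry from arm $z$, draw the missing outcome from its conditional law under $\Pi_z$. This population is compatible and has the prescribed $m_0$ and $m_1$.
\end{proof}

\subsection{Bounds under monotonicity}

Let $m$ be the observed $(x,y_1)$-margin of $m_1$. For a rule $A$, let $m_A$ be the expected counting measure of the pairs $(X_i,Y_i)$ with $i\in A$.

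\begin{lemma}\label{lem:select}
Let $\eta=0$. A rule $A$ describes the always-recruited members of a treated record in some compatible population if and only if it is admissible and, when $\Gamma<\infty$, satisfies $\Gamma^{-1}s\,m\le m_A\le\Gamma s\,m$. In that population, $\tau_a=\kappa_0^{-1}\E_1\sum_{i\in A}Y_i-\bar y_0$.
\end{lemma}

\begin{proof}
Under monotonicity the always-recruited are exactly those recruited under control, so $m_A$ is the $(x,y_1)$-margin of $m_0$. This gives necessity and the formula for $\tau_a$.

Conversely, draw a treated record and $A$. Draw a control record from $P_0$ conditionally on its covariate record being $\mathbf X_A$. By admissibility it has law $P_0$. Match its entries to the members of $A$ with the same covariates, breaking ties at random, and use its outcomes as their values of $Y(0)$. This determines $m_0$, which we disintegrate as $m_A(\mathrm dx,\mathrm dy_1)\gamma(\mathrm dy_0\mid x,y_1)$. For $i\notin A$, draw $Y_i(0)$ from $\gamma(\cdot\mid X_i,Y_i)$. Then $m_1=m(\mathrm dx,\mathrm dy_1)\gamma(\mathrm dy_0\mid x,y_1)$, so the inequalities for $m_A$ imply Assumption~\ref{a:gamma}.
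\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lee}]
By Lemma~\ref{lem:select}, $\kappa_0(\tau_a^++\bar y_0)$ is the supremum of $\E_1\sum_{i\in A}Y_i$ over admissible rules. Apply the proof of Theorem~\ref{thm:main} to the compact space of treated records with a marked subset $A$. Admissibility is the only constraint, and is enforced by $\varphi$. This shows that the supremum is attained and gives \eqref{eq:ot}.

Every admissible rule has $\E_1\sum_{i\in A}q(X_i)=\int q\dd F_0$. Therefore
\[
\kappa_0(\tau_a^{\rm Lee}+\bar y_0)-\E_1\sum_{i\in A}Y_i=\E_1\Big[\sum_i\{Y_i-q(X_i)\}_+-\sum_{i\in A}\{Y_i-q(X_i)\}\Big].
\]
The right side equals the expectation in \eqref{eq:gap}, and minimizing over $A$ proves that identity. Without atoms, $Y_i\ne q(X_i)$ almost surely, so the expectation vanishes exactly when $A=A^*$ almost surely.
\end{proof}

The next lemma uses an exchange argument of the kind familiar from \citet{hoffman1963}.

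\begin{lemma}\label{lem:count}
Fix laws of $K$ and of $(L,B)$, with all variables in $\{0,\dots,M\}$ and $K$ stochastically no larger than $L$. Over couplings with $K\le L$,
\[
\max\E\min(K,B)=\sum_{k=1}^M\ \min_{k\le l\le M+1}\{\Pr(k\le K<l)+\Pr(B\ge k,L\ge l)\}.
\]
\end{lemma}

\begin{proof}
We have $\E\min(K,B)=\sum_{k=1}^M\Pr(K\ge k,B\ge k)$. If $K\le L$, then for every $l\ge k$,
\[
\{K\ge k,B\ge k\}\subseteq\{k\le K<l\}\cup\{B\ge k,L\ge l\}.
\]
This proves the upper bound.

The couplings with $K\le L$ form a polytope, which is nonempty by the stochastic ordering. Choose one that maximizes $\E(KB)$. Its support cannot contain two points $(k_1,l_1,b_1)$ and $(k_2,l_2,b_2)$ with
\begin{equation}\label{eq:swap}
b_1<b_2\quad\text{and}\quad k_2<k_1\le l_2.
\end{equation}
Otherwise, moving a small equal mass from them to $(k_2,l_1,b_1)$ and $(k_1,l_2,b_2)$ would preserve both marginal laws and the constraint $K\le L$. It would increase $\E(KB)$ by a positive multiple of $(k_1-k_2)(b_2-b_1)$.

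Fix $k$. Let $l$ be the smallest value of $K$ among support points with $K\ge k$ and $B<k$, and let $l=M+1$ if there are none. By minimality, $k\le K<l$ implies $B\ge k$. Also, $B\ge k$ and $L\ge l$ imply $K\ge l$. This is vacuous if $l=M+1$, and otherwise follows from \eqref{eq:swap} with a first point that has $K=l$ and $B<k$. Since $K\ge l$ implies $L\ge l$, the event $\{K\ge k,B\ge k\}$ is almost surely the disjoint union of $\{k\le K<l\}$ and $\{B\ge k,L\ge l\}$. The chosen coupling thus attains the upper bound for every $k$ at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Condition on $V^c=v$ throughout. A rule is admissible exactly when $|A|$ has the law of $K$. Such a rule exists exactly when there is a coupling with $K\le L$, that is, when $K$ is stochastically no larger than $L$.

Let $b$ be the expected number of successes in $A$. Given the coupling, the number of successes is at most $\min(K,T)$, and this is attained by selecting successes first. By Lemma~\ref{lem:count}, the largest $b$ is $\Lambda_T$. The same argument for failures shows that the smallest is $\E_0K-\Lambda_{L-T}$. Mixing the two extreme rules attains every intermediate value. These rules can be chosen measurably in $v$, by taking the first optimal basic solution of the finite linear program in Lemma~\ref{lem:count}.

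For $\Gamma<\infty$, the remaining conditions in Lemma~\ref{lem:select} are
\[
\Gamma^{-1}s\,\E_1T\le b\le\Gamma s\,\E_1T,\qquad \Gamma^{-1}s\,\E_1(L-T)\le\E_0K-b\le\Gamma s\,\E_1(L-T).
\]
The feasible values of $b$ are therefore exactly those with $\E_0K-\Lambda_{L-T}^\Gamma\le b\le\Lambda_T^\Gamma$. This interval is nonempty under precisely the stated condition. No constraint links different values of $v$, so integrating over $v$ and applying Lemma~\ref{lem:select} completes the proof.
\end{proof}

\end{document}
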